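\documentclass[11pt,reqno]{amsart}
\usepackage[centering,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
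\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\dist}{dist}

\title{Factor-balancedness, spectrum, and the Jewett--Krieger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite word is factor-balanced when each of its factors has bounded discrepancy. Such words have many eigenvalues, and Arnoux, Berth\'e, Minervino, Steiner, and Thuswaldner asked which of them have discrete spectrum. We determine all the measure-preserving systems that these words generate. First, an aperiodic ergodic system comes from a factor-balanced word over $d$ letters if and only if it has entropy less than $\log d$ and infinitely many eigenvalues. Any infinite group of its eigenvalues can be prescribed as the group generated by the frequencies of factors. Second, we prove the Jewett--Krieger theorem with the best possible rate: every aperiodic ergodic system of entropy less than $\log d$, for instance a Bernoulli shift, comes from a word over $d$ letters in which the discrepancy of every factor grows as slowly as one wishes. Finally, we show that no bound on the balance constants can be added to the first result, even in zero entropy.
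\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Combinatorics on words, factor-balancedness, discrepancy, eigenvalues, entropy, strictly ergodic models, Kakutani--Rokhlin partitions.

\medskip

\noindent\textbf{2020 Mathematics Subject Classification}: 68R15, 37B10, 37A05, 37A30.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The notion of balance goes back to Morse and Hedlund~\cite{MH40}. They recognized the codings of irrational rotations among aperiodic binary words by the property that two factors of equal length have the same number of $1$'s, up to an error of one. The notion has since been relaxed, by allowing any constant error, and strengthened, by counting factors as well as letters. If every finite word $w$ has a frequency $\mu_\bx(w)$ in the infinite word $\bx$, its \emph{discrepancy} is
\[
D_\bx(w,n)=\max\bigl\{\bigl||u|_w-n\mu_\bx(w)\bigr| : u \text{ is a length-$n$ factor of } \bx\bigr\}.
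\]
The word $\bx$ is \emph{factor-balanced} if $D_\bx(w)=\sup_n D_\bx(w,n)$ is finite for every $w$, and \emph{uniformly factor-balanced} if $\sup_w D_\bx(w)$ is finite. These properties have been studied for Sturmian words~\cite{FV02}, substitutive words~\cite{Ada03}, dendric words~\cite{BC19}, $\cS$-adic words~\cite{PS24}, and recently for linearly recurrent and Arnoux--Rauzy words~\cite{EPS26,Bow26}.

Much of their interest is spectral. The frequency of a balanced factor is an eigenvalue of the associated dynamical system~\cite{FKS73,Hal76,BC19}, and this is how Rauzy's toral representation of the Tribonacci word arises~\cite{Rau82}. In connection with the Pisot conjecture, Arnoux et al.~\cite[Question~18.2]{ABMST25} asked which factor-balanced words have discrete spectrum. Espinoza, Popoli, and Stipulanti~\cite[Theorem~1.5]{EPS26} built one with positive entropy, and asked whether every exponential growth of the factor complexity can occur~\cite[Question~2.3]{EPS26}. Related substitutive examples without discrete spectrum appear in~\cite{BBJS12}. Such examples leave open what factor-balancedness does say about the dynamics.

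Ergodic theory offers a precedent. By the Jewett--Krieger theorem~\cite{Jew70,Kri72}, every ergodic system of finite entropy comes from a word with $D_\bx(w,n)=o(n)$ for all $w$. The theorem provides no rate. For a \emph{single} set, the possible rates were found by Hal\'asz~\cite{Hal76}: there is a set of measure $\gamma$ with bounded discrepancy exactly when $\gamma$ is an eigenvalue, and there are always sets whose discrepancy grows arbitrarily slowly. Small discrepancy is not stable under intersections, however, and a word requires all the intersections of translates of a finite generating partition.

The closest earlier results come from strong orbit equivalence. In a minimal Cantor system strongly orbit equivalent to an odometer, every clopen set has bounded discrepancy. Such systems exist with any entropy, by Boyle and Handelman~\cite{BH94}, and Sugisaki~\cite{Sug07} obtains subshifts. Ormes~\cite{Orm97} realizes in this way every ergodic extension of an odometer, but his models need not be subshifts, and the argument gives no bounded discrepancy when the eigenvalues are irrational. Downarowicz and Lacroix~\cite{DL98} give Toeplitz models for the finite-entropy extensions of odometers, without a bound on the discrepancy. Giordano, Handelman, and Hosseini~\cite{GHH18} realize groups of continuous eigenvalues, without prescribing the measure-preserving system.

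\subsection{Our contributions}

By a \emph{system} we mean an invertible ergodic measure-preserving transformation of a nonatomic standard probability space. The frequencies of a word $\bx$ over $\cA$ define a shift-invariant measure $\mu_\bx$ on $\cA^\ZZ$. We call $\bx$ a \emph{model} of a system $\bX$ if the shift with this measure is isomorphic to $\bX$. We write $h(\bX)$ for the entropy and $E(\bX)\subseteq\RR$ for the group of numbers $\gamma$ such that $e^{2\pi i\gamma}$ is an eigenvalue. Having infinitely many eigenvalues means that $E(\bX)$ is dense in $\RR$.

\textbf{First}, we classify the systems generated by factor-balanced words.

\begin{theorem}\label{thm:iff}
Let $d\ge2$. A system $\bX$ has a factor-balanced model over $d$ letters if and only if $h(\bX)<\log d$ and $\bX$ has infinitely many eigenvalues.
\end{theorem}

The \emph{frequency module} of $\bx$ is the subgroup of $\RR$ generated by the frequencies of its factors. For a factor-balanced model, it is a dense subgroup of $E(\bX)$ containing $\ZZ$ (Proposition~\ref{prop:necessary}). There is no other constraint.

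\begin{theorem}\label{thm:module}
Let $\bX$ be a system with $h(\bX)<\log d$, and let $\Gamma$ be a dense subgroup of $\RR$ with $\ZZ\subseteq\Gamma\subseteq E(\bX)$. Then $\bX$ has a uniformly recurrent factor-balanced model over $d$ letters whose frequency module and group of continuous eigenvalues are both equal to $\Gamma$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $\Gamma\supseteq\ZZ$ be a countable dense subgroup of $\RR$ and let $d\ge2$. Among the uniformly recurrent factor-balanced words over $d$ letters with frequency module $\Gamma$, there are:
\begin{enumerate}
\item for each countable group $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq\RR$, a word with discrete spectrum and eigenvalue group $\Gamma'$;
\item for each weakly mixing system $\mathbf W$ with $h(\mathbf W)<\log d$, a word with eigenvalue group $\Gamma$ whose system has $\mathbf W$ as a factor and has entropy $h(\mathbf W)$;
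\item for each $h\in[0,\log d)$, a word with $e^{hn+o(n)}$ factors of length $n$.
\end{enumerate}
\end{corollary}

These results settle the question of Arnoux et al.\ at the level of measure-preserving systems. They do not give a test for the spectrum of a given word. They show that no test can rely only on factor-balancedness, the frequency module, the eigenvalues, and the entropy. Item~(3) answers \cite[Question~2.3]{EPS26}, read as a question on growth rates, over every alphabet.

\textbf{Second}, we show that for all other systems, bounded discrepancy fails as narrowly as possible. This is the Jewett--Krieger theorem with the optimal rate.

\begin{theorem}\label{thm:slow}
Let $\bX$ be a system with $h(\bX)<\log d$, and let $f\colon\NN\to[1,\infty)$ be nondecreasing and unbounded. Then $\bX$ has a uniformly recurrent model $\bx$ over $d$ letters such that, for every factor $w$, there is a constant $C_w$ with
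\[
D_\bx(w,n)\le C_w f(n)\qquad\text{for all } n\ge1 .
\]
\end{theorem}

For instance, a sequence of fair coin tosses can be recoded, without loss of information, into a ternary word in which every factor has discrepancy $O(\log\log n)$. By Theorem~\ref{thm:iff}, this cannot be improved to $O(1)$.

\textbf{Third}, we show that the balance constants in Theorem~\ref{thm:iff} cannot be controlled.

\begin{theorem}\label{thm:constants}
For every function $g\colon\NN\to\NN$, there is a system of zero entropy with infinitely many eigenvalues such that every model $\bx$ of it has infinitely many factors $w$ with $D_\bx(w)>g(|w|)$. In particular, some systems of zero entropy have factor-balanced models but no uniformly factor-balanced model.
\end{theorem}

The proofs of Theorems~\ref{thm:module} and~\ref{thm:slow} have two independent parts. In Section~\ref{sec:hierarchies}, we build nested towers in $\bX$ whose bases have small discrepancy. Each correction of the counts at one level disturbs all the lower levels, and the main point is to make these disturbances summable. In Section~\ref{sec:coding}, we write a generator along any nested towers without creating new discrepancy. The information is stored in exchanges that no count can detect.

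Several ingredients are classical. Modifying partitions on towers and inserting markers are standard in Jewett--Krieger theory~\cite{DGS76}. Blocks with prescribed numbers of sub-blocks are used in~\cite{BH94,EPS26}. The passage from letters at all levels to factors is the principle of~\cite{PS24}. Rearranging terms to bound partial sums is a known way of solving cohomological equations~\cite{Kwa84}.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:generalities} contains the necessary conditions, and Section~\ref{sec:constants} proves Theorem~\ref{thm:constants}. We begin with some questions.

\section{Open problems}

By Theorem~\ref{thm:constants}, uniform factor-balancedness meets an obstruction that entropy and eigenvalues do not detect.

\begin{question}
Which systems have a uniformly factor-balanced model? Does every system with discrete spectrum have one?
\end{question}

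Our coding controls the factor complexity only through the entropy.

\begin{question}
Which systems have a factor-balanced model of linear factor complexity?
\end{question}

The eigenvalue obstruction comes from an argument that is specific to dimension one.

\begin{question}
Let $k\ge2$. Does every free ergodic $\ZZ^k$-action of finite entropy have a subshift model in which the discrepancy of each pattern, on every finite region, is at most a constant times the size of the boundary of the region?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and systems}

We write $|u|_w$ for the number of occurrences of $w$ in $u$, and $\ab(u)$ for the vector of the numbers of occurrences of the letters in $u$. The cylinder $[w]\subseteq\cA^\ZZ$ is the set of sequences in which $w$ occurs at position $0$. Our definition of factor-balancedness is equivalent to the usual one, which compares two factors of equal length; see~\cite[Section~3.3]{EPS26}. A substitution is \emph{right-proper} if the images of all letters end with the same letter.

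Throughout, $\bX=(X,\mu,T)$ is a system, null sets are ignored, and $S_N\varphi=\sum_{i<N}\varphi\circ T^i$. We refer to~\cite{Wal82} for basic ergodic theory. We also call the elements of the countable group $E(\bX)$ eigenvalues.

Let $\Gamma$ be dense in $\RR$ with $\ZZ\subseteq\Gamma\subseteq E(\bX)$, and let $Z$ be the compact dual group of $\Gamma/\ZZ$. Each $\gamma\in\Gamma$ defines a character $\chi_\gamma\colon Z\to\RR/\ZZ$. Let $\zeta\in Z$ be the element with $\chi_\gamma(\zeta)=\gamma \bmod 1$ for all $\gamma$. The group $Z$ is infinite, the translation by $\zeta$ is minimal, and its eigenvalue group is $\Gamma$. By the Halmos--von Neumann theorem, there is a factor map $\pi\colon X\to Z$ with $\pi\circ T=\pi+\zeta$.

\subsection{Tilings and hierarchies}

A \emph{weighted alphabet} is a finite set $\cB$ in which each letter $b$ has an integer length $\ell(b)\ge1$. We extend $\ell$ additively to words and linearly to $\RR^\cB$.

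A \emph{tiling} $\cT$ of $\bX$ by $\cB$ is a family of measurable sets $\cT[b]$, possibly empty, such that the sets $T^i\cT[b]$ with $b\in\cB$ and $0\le i<\ell(b)$ partition $X$. We identify $\cT$ with this Kakutani--Rokhlin partition. It cuts every orbit into intervals, called \emph{tiles}, each labelled by a letter of the same length. The \emph{base} of $\cT$ is $\bigcup_b\cT[b]$, and its \emph{frequency vector} is $p=(\mu(\cT[b]))_b$, so that $\ell(p)=1$.

For two tilings by $\cB$, let $\dist(\cT,\cT')$ be the measure of the set of points at which the pairs $(b,i)$ differ. A length-preserving substitution maps tilings to tilings and does not increase distances. If the distances between consecutive terms of a sequence of tilings are summable, the Borel--Cantelli lemma shows that the pair $(b,i)$ of almost every point is eventually constant. This defines a limit tiling, and such limits commute with substitutions.

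\begin{definition}
A \emph{hierarchy} on $\bX$ is a sequence $(\cB_n,\tau_n,\cT_n)_{n\ge0}$ with the following properties. The weighted alphabet $\cB_0$ has a single letter, of length $1$. The substitution $\tau_n\colon\cB_{n+1}^*\to\cB_n^*$ is length-preserving and right-proper. The tilings $\cT_n$ by $\cB_n$ satisfy $\cT_n=\tau_n(\cT_{n+1})$. Finally, $L_n=\min_{b\in\cB_n}\ell(b)$ tends to infinity.
\end{definition}

We put $\tau_{m,n}=\tau_m\circ\dots\circ\tau_{n-1}$.

For a set $B$ of positive measure, $H(x)$ denotes the first return time of $x\in B$ to $B$. Recall that $\int_BH\,d\mu=1$. We call $B$ an \emph{$L$-marker} if $H$ is bounded and $H\ge L$. Every set $C$ of positive measure with bounded return times contains an $L$-marker. Indeed, apply Rokhlin's lemma to the map induced on $C$ to get columns with at least $L$ levels, and cut them into pieces with at least $L$ and fewer than $2L$ levels.

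\begin{lemma}\label{lem:ergodic}
Let $\cT$ be a tiling with frequency vector $p$. For an $L$-marker $B$ and $x\in B$, put
\[
\Delta(x)=\sum_b\ \max_{j\le H(x)}\bigl|S_j\one_{\cT[b]}(x)-jp(b)\bigr| .
\]
Then $\int_B(\Delta+1)\,d\mu\to0$ as $L\to\infty$, uniformly in $B$.
\end{lemma}

\begin{proof}
Let $\varphi=\one_{\cT[b]}-p(b)$ and $\varphi_K=S_K\varphi/K$. We have $|S_j\varphi-S_j\varphi_K|\le2K$ for all $j$, and $\mu(B)\le1/L$. Hence
\[
\int_B\max_{j\le H}|S_j\varphi|\,d\mu\le\frac{2K}{L}+\|\varphi_K\|_1 .
\]
The last term tends to $0$ as $K\to\infty$, by the ergodic theorem.
\end{proof}

\subsection{Generators and rearrangements}

Assume that $h(\bX)$ is finite. For an invariant $\sigma$-algebra $\cF$, let $h(\bX\mid\cF)$ be $h(\bX)$ minus the entropy of the factor $\cF$. We use the relative form of Krieger's generator theorem.

\begin{theorem}[\cite{Kri70,KW02,DP02,Sew19}]\label{thm:krieger}
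If $h(\bX\mid\cF)<\log d$, there is a partition into at most $d$ sets whose translates, together with $\cF$, generate the $\sigma$-algebra of $X$.
\end{theorem}

\begin{corollary}\label{cor:krieger}
If $S\in\cF$ and $h(\bX\mid\cF)<\mu(S)\log d$, there is a measurable map $\beta\colon S\to\{0,\dots,d-1\}$ such that $\cF$ and the translates of the sets $\beta^{-1}(i)$ generate the $\sigma$-algebra of $X$.
\end{corollary}

\begin{proof}
By Abramov's formula, the system induced on $S$ has entropy $h(\bX\mid\cF)/\mu(S)$ relative to the trace of $\cF$. Apply Theorem~\ref{thm:krieger} to it. The return time to $S$ is $\cF$-measurable and the translates of $S$ cover $X$, so the conclusion follows.
\end{proof}

We also need the Steinitz lemma.

\begin{theorem}[\cite{GS80}]\label{thm:steinitz}
In a real normed space of dimension $r$, any finite family of vectors of norm at most $s$ with sum $0$ can be ordered so that all partial sums have norm at most $rs$.
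\end{theorem}

\section{Generalities on factor-balanced words}\label{sec:generalities}

The facts of this section are known in various forms~\cite{FKS73,Hal76,BC19,GHH18}. We include their short proofs.

\begin{lemma}\label{lem:eigenvalue}
If $\varphi\colon X\to\ZZ$ is measurable and $\sup_N\|S_N\varphi-N\gamma\|_\infty<\infty$, then $\gamma\in E(\bX)$.
\end{lemma}

\begin{proof}
The function $G=\limsup_N(S_N\varphi-N\gamma)$ satisfies $G\circ T=G-\varphi+\gamma$. So $e^{2\pi iG}$ is an eigenfunction for $\gamma$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\bx$ be a factor-balanced model of $\bX$ over $d$ letters. Then its frequency module is a dense subgroup of $E(\bX)$ containing $\ZZ$, and $h(\bX)<\log d$. If $\bx$ is uniformly recurrent, the frequency module is the group of continuous eigenvalues of its subshift.
\end{proposition}

\begin{proof}
All the factors of a $\mu_\bx$-typical sequence are factors of $\bx$. Lemma~\ref{lem:eigenvalue} applied to $\one_{[w]}$ therefore gives $\mu_\bx(w)\in E(\bX)$. The letter frequencies add up to $1$. Since $\mu_\bx$ has no atoms, there are arbitrarily small positive frequencies, so the module is dense. The only measure of entropy $\log d$ is the uniform Bernoulli measure, whose eigenvalue group is $\ZZ$. Hence $h(\bX)<\log d$.

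Now let the subshift $(Y,\sigma)$ of $\bx$ be minimal. By the Gottschalk--Hedlund theorem~\cite{GH55}, $\one_{[w]}-\mu_\bx(w)=G-G\circ\sigma$ with $G$ continuous, so $\mu_\bx(w)$ is a continuous eigenvalue. Conversely, $Y$ is zero-dimensional, so a continuous eigenfunction of modulus $1$ for $\gamma$ can be written $e^{2\pi iG}$ with $G$ real and continuous. Then $\gamma+G-G\circ\sigma$ is continuous and integer-valued, hence an integer combination of indicators of translated cylinders. Its integral is $\gamma$.
\end{proof}

Call $\Phi\colon X\to\cA^\ZZ$ a \emph{coding} if it is a measurable isomorphism from $\bX$ to the shift with the measure $\Phi_*\mu$.

\begin{lemma}\label{lem:word}
Let $\Phi$ be a coding, and let $F\ge1$ be nondecreasing with $F(N)=o(N)$. Suppose that, for every word $w$,
\[
\bigl\|S_N(\one_{[w]}\circ\Phi)-N\,\Phi_*\mu([w])\bigr\|_\infty=O_w(F(N)).
\]
Then $\bX$ has a uniformly recurrent model $\bx$ with $\mu_\bx=\Phi_*\mu$ and $D_\bx(w,n)=O_w(F(n))$.
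\end{lemma}

\begin{proof}
Let $\bx$ be the right half of a point in the support of $\Phi_*\mu$. Each factor $u$ of $\bx$ has positive measure, so the hypothesis applies to it and gives $|u|_w=|u|\,\Phi_*\mu([w])+O_w(F(|u|))$. This identifies the frequencies and bounds the discrepancy. It also shows that each factor occurs in every long enough factor.
\end{proof}

\section{Hierarchies with small discrepancy}\label{sec:hierarchies}

We treat two cases together.
\begin{enumerate}
\item[\textbf{(U)}] The function $F\ge1$ is nondecreasing and unbounded, with $F(N)=o(N)$.
\item[\textbf{(B)}] We have $F=1$, and a dense group $\Gamma$ with $\ZZ\subseteq\Gamma\subseteq E(\bX)$ is given.
\end{enumerate}
We write $\lfloor t\rceil$ for the integer nearest to $t$.

\begin{theorem}\label{thm:hierarchy}
In both cases there is a hierarchy on $\bX$ such that, for all $m$ and $b\in\cB_m$,
\begin{equation}\label{eq:hier}
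\bigl\|S_N\one_{\cT_m[b]}-N\mu(\cT_m[b])\bigr\|_\infty=O_b(F(N)).
\end{equation}
In Case \textup{(B)}, all the numbers $\mu(\cT_m[b])$ belong to $\Gamma$, and each $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:gamma}
\gamma=\sum_{a\in\cB_n}\lfloor\gamma\,\ell(a)\rceil\,\mu(\cT_n[a])\qquad\text{for all large } n.
\end{equation}
\end{theorem}

We build provisional tilings $\cS_n$, each of which is slightly modified at all later stages. The final frequencies $\nu_n$ of the letters of level $n$ are decided at stage $n$.

\subsection{The inductive data}

At stage $n$ we have alphabets $\cB_0,\dots,\cB_n$ and substitutions $\tau_0,\dots,\tau_{n-1}$ as in the definition of a hierarchy. Let $M_m$ be the incidence matrix of $\tau_m$, so that $\ab(\tau_m(u))=M_m\ab(u)$, and let $M_{m,k}=M_m\cdots M_{k-1}$, with $M_{k,k}$ the identity. We also have vectors $\nu_m\in\RR^{\cB_m}$, $m\le n$, with positive entries and
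\[
\nu_0=1,\qquad M_m\nu_{m+1}=\nu_m\quad(m<n).
\]
In particular, $\ell(\nu_m)=1$. We give $\RR^{\cB_k}$ the norm
\[
\|y\|=\max_{m\le k}\|M_{m,k}\,y\|_\infty ,
\]
so that $\|y\|_\infty\le\|y\|$ and $\|M_{k-1}y\|\le\|y\|$. The \emph{error} of a word $u$ over $\cB_n$ is
\[
e_n(u)=M_{n-1}\bigl(\ab(u)-\ell(u)\nu_n\bigr)=\ab(\tau_{n-1}(u))-\ell(u)\nu_{n-1}.
\]
It is additive in $u$, and its norm bounds the deviation of the letter counts at all levels below $n$. We set $r_n=\#\cB_{n-1}$, with the conventions $e_0=0$ and $r_0=0$. We also set
\[
\eta_n=2^{-n-1},\qquad \delta_n=\eta_n\,\frac{\min_a\nu_n(a)}{\max_a\ell(a)}\quad(a\in\cB_n).
\]

Finally, we have a tiling $\cS_n$ by $\cB_n$ with frequency vector $p_n$, a subset $C_n$ of its base with positive measure and bounded return times, and a number $s_n\ge0$. They satisfy the following conditions.
\begin{enumerate}
\item[\textbf{(I1)}] We have $p_n(a)\le(1+\eta_n)\nu_n(a)$ for all $a\in\cB_n$.
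\item[\textbf{(I2)}] We have $\|e_n(a)\|\le s_n$ for all $a\in\cB_n$, and $(4r_n+4)s_n\le\eta_nF(L_n)$.
\item[\textbf{(I3)}] Let $x$ and $T^Hx$ lie in $C_n$, with $H\ge1$. In the word read by $\cS_n$ on $x,\dots,T^{H-1}x$, one can replace at most $\delta_nH$ letters, each by a letter of the same length, so that every factor $u$ of the new word has $\|e_n(u)\|\le s_n$.
\end{enumerate}
At stage $0$, we take the trivial tiling, $C_0=X$, and $s_0=0$.

\subsection{Completing a word to prescribed counts}

Given $\rho>0$, call $N\in\ZZ^{\cB_n}$ \emph{admissible for $H$} if
\[
\ell(N)=H\qquad\text{and}\qquad\|N-H\nu_n\|\le\rho .
\]

\begin{lemma}\label{lem:completion}
Suppose that $\rho\le\eta_nF(t_0)$ for some $t_0$. For all large $L$ and every $L$-marker $B\subseteq C_n$, one can attach to each $x\in B$ and each $N$ admissible for $H(x)$ a word $W(x,N)$ over $\cB_n$, measurably in $x$, with the following properties.
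\begin{enumerate}
\item We have $\ab(W(x,N))=N$, and all these words end with the same letter.
\item Every nonempty factor $u$ of $W(x,N)$ has $\|e_n(u)\|\le2^{-n}F(\ell(u))$.
\item For every measurable choice of admissible vectors $N(x)$, the tiling obtained by writing $W(x,N(x))$ on $x,\dots,T^{H(x)-1}x$ is at distance at most $5\eta_n$ from $\cS_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ from $\eta,\delta,\nu,p,r,s,e$, and put $\nu_{\min}=\min_a\nu(a)$. Fix a letter $a_*$ and an integer $K\ge\rho t_0/\eta$. Considering $t\ge t_0$ and $t<t_0$ separately, we get
\begin{equation}\label{eq:K}
\rho\min(1,t/K)\le\eta F(t)\qquad(t\ge1).
\end{equation}

Let $x\in B$ and $H=H(x)$. Modify the word read by $\cS_n$ on $x,\dots,T^{H-1}x$ as in (I3). Let $v$ be the longest prefix of the result such that
\[
|v|_a\le(1-\eta)H\nu(a)\qquad\text{for all } a\in\cB_n .
\]
If $N$ is admissible, then $N(a)-|v|_a\ge\eta L\nu_{\min}-\rho\ge K+1$ for large $L$. So there is a word $z$, with $k\ge K$ letters, such that $W(x,N)=vza_*$ has $\ab(W(x,N))=N$. This gives (1).

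We now choose the order of the letters of $z$. The vectors $e(a)-e(z)/k$, where $a$ runs through these $k$ letters, have norm at most $2s$ and sum $0$. By Theorem~\ref{thm:steinitz}, we may order them so that each factor $u'$ of $z$ with $j$ letters satisfies
\[
\bigl\|e(u')-\tfrac jk\,e(z)\bigr\|\le4rs .
\]
We have $\|e(vza_*)\|\le\|N-H\nu\|\le\rho$, so $\|e(z)\|\le\rho+2s$. A nonempty factor $u$ of $vza_*$ consists of a factor of $v$, a factor of $z$ with $j\le\ell(u)$ letters, and possibly $a_*$. Therefore
\[
\|e(u)\|\le s+4rs+\tfrac jk(\rho+2s)+s\le(4r+4)s+\rho\min\bigl(1,\ell(u)/K\bigr).
\]
Since $\ell(u)\ge L_n$, (I2) and~\eqref{eq:K} give (2). All the choices depend only on $N$ and on a word from a finite set, so they are measurable.

It remains to prove (3). As $\ell(v)\le(1-\eta)H$, the prefix $v$ is followed by some letter $a$, and maximality gives $|v|_a+1>(1-\eta)H\nu(a)$. Let $\Delta$ be as in Lemma~\ref{lem:ergodic}, for the tiling $\cS_n$. By (I1) and (I3),
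\[
|v|_a\le\ell(v)p(a)+\Delta(x)+\delta H\le(1+\eta)\nu(a)\ell(v)+\Delta(x)+\eta\nu(a)H .
\]
Combining the two inequalities, we obtain
\[
H-\ell(v)\le3\eta H+(\Delta(x)+1)/\nu_{\min}.
\]
The new tiling differs from $\cS_n$ only after $v$ and on the replaced tiles, which cover at most $\eta H$ points. Integrating over $B$ bounds the distance by $4\eta+\nu_{\min}^{-1}\int_B(\Delta+1)\,d\mu$. This is at most $5\eta$ for large $L$.
\end{proof}

In both cases, $\cB_{n+1}$ will be a finite set of words $W(x,N)$, and $\tau_n$ will send each of them to itself, viewed as a word over $\cB_n$. Then $e_{n+1}(W(x,N))=N-H(x)\nu_n$. We will take $s_{n+1}=\rho$, so the first half of (I2) is automatic. We always take $L\ge n+1$.

\subsection{The inductive step for an unbounded rate}

Here the errors of consecutive tiles can drift, and we use the freedom in $N$ to steer them.

Let $V=\{y\in\RR^{\cB_n}:\ell(y)=0\}$. Since $V\cap\ZZ^{\cB_n}$ is a full lattice in $V$, there is $R>0$ such that every point of $V$ is within $R$ of it. Put $\rho=4R$. Take $L$ as in Lemma~\ref{lem:completion} and so large that $(4r_{n+1}+4)\rho\le\eta_{n+1}F(L)$. This gives (I2). Choose an $L$-marker $B\subseteq C_n$, and let $\cB_{n+1}$ be the set of all the words $W(x,N)$.

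A return time $H$ of $B$ is a sum of lengths of letters of $\cB_n$. So the vectors $N-H\nu_n$, with $N$ integral and $\ell(N)=H$, form a coset of the lattice in $V$. Consequently,
\begin{equation}\label{eq:steer}
\begin{gathered}
\text{for each $y\in V$ with $\|y\|\le2R$, there is an $N$ admissible for $H$}\\
\text{such that }\|y+N-H\nu_n\|\le R .
\end{gathered}
\end{equation}

We first find room to adjust the frequencies. Let $\lambda\ne0$ be a linear form on $V$. Applying~\eqref{eq:steer} to a vector $y$ of norm $2R$ with $\lambda(y)=-2R\|\lambda\|$ gives an admissible $N$ with $\lambda(N-H\nu_n)>0$. Thus $0$ is interior, in $V$, to the convex hull of the admissible errors $N-H\nu_n$. As $\RR^{\cB_n}=V\oplus\RR\nu_n$, the vector $\nu_n$ is interior to the cone spanned by the columns of $M_n$. So there is $\varepsilon>0$ such that
\begin{equation}\label{eq:room}
\text{every vector within $\varepsilon$ of $\nu_n$ equals $M_nq$ for some $q$ with all entries at least $\varepsilon$.}
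\end{equation}

Let $J$ be large, and let $C_{n+1}\subseteq B$ be a $J$-marker. Call the intervals between consecutive visits to $C_{n+1}$ \emph{runs}. In each run, go through the visits $x$ to $B$ from left to right. Using~\eqref{eq:steer}, choose $N(x)$ so that the sum of the errors since the beginning of the run always has norm at most $R$. Let $\cS_{n+1}$ be the tiling with base $B$ and labels $W(x,N(x))$.

Each run has total error at most $R$ and $\mu(C_{n+1})\le1/J$. Hence the vector
\[
y=M_np_{n+1}-\nu_n=\sum_ap_{n+1}(a)\,e_{n+1}(a)
\]
has norm at most $R/J$. For large $J$, \eqref{eq:room} gives $q$ with entries at least $\varepsilon$ and $M_nq=\nu_n-y/\eta_{n+1}$. Put
\[
\nu_{n+1}=\frac{p_{n+1}+\eta_{n+1}\,q}{1+\eta_{n+1}} .
\]
Then $M_n\nu_{n+1}=\nu_n$ and (I1) holds. The entries of $\nu_{n+1}$ are at least $\eta_{n+1}\varepsilon/2$. So $\delta_{n+1}$ has a positive lower bound independent of $J$, and we may assume $1/J\le\delta_{n+1}$.

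To check (I3), consider a succession of runs of total length $H$. We process them from left to right, keeping the total error at the end of each run at most $R$. Inside the next run, and before its last letter, the total error is then at most $2R$. By~\eqref{eq:steer}, we can replace this last letter by one of the same length that brings the total error back to at most $R$. We have replaced at most $H/J\le\delta_{n+1}H$ letters. All prefixes now have error at most $2R$, so all factors have error at most $4R=s_{n+1}$.

\subsection{The inductive step for a bounded rate}

Here the eigenfunctions make the errors telescope. Let $\pi\colon X\to Z$ be the factor map associated with $\Gamma$, and enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. We add three conditions to the induction. The set $C_n$ is $\pi^{-1}(O_n)$ for an open neighborhood $O_n$ of $0$, with $O_0=Z$. The entries of $\nu_n$ lie in $\Gamma$. For $n\ge1$, they generate a group containing $\gamma_n$.

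Choose $\rho>0$ with $(4r_{n+1}+4)\rho\le\eta_{n+1}$, which gives (I2), and take $L$ from Lemma~\ref{lem:completion}. For $z\in Z$ near $0$, let $G(z)\in\RR^{\cB_n}$ have as its $a$-th entry the representative of $\chi_{\nu_n(a)}(z)$ closest to $0$. The map $G$ is continuous near $0$, and $G(0)=0$. Choose an open neighborhood $O_{n+1}\subseteq O_n$ of $0$ on which $\|G\|\le\rho/2$ and $|\ell(G)|<1/2$, and which is disjoint from its translates by $\zeta,\dots,(L-1)\zeta$. Since the translation is minimal, $B=C_{n+1}=\pi^{-1}(O_{n+1})$ is an $L$-marker.

For $x\in B$ and $H=H(x)$, put
\begin{equation}\label{eq:N}
N(x)=H\nu_n+G(\pi x)-G(\pi T^Hx).
\end{equation}
This vector is integral because $\chi_\gamma(z+H\zeta)=\chi_\gamma(z)+H\gamma$. The integer $\ell(N(x))$ differs from $H$ by less than $1$, so it equals $H$. Thus $N(x)$ is admissible. Let $\cS_{n+1}$ be the tiling with base $B$ and labels $W(x,N(x))$, and for the moment let $\cB_{n+1}$ be the set of labels that occur with positive measure. By~\eqref{eq:N}, the errors of consecutive tiles telescope, so (I3) holds without any replacement. Integrating~\eqref{eq:N} over $B$ gives $M_np_{n+1}=\nu_n$.

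We claim that the equation $M_n\nu=\nu_n$ has a solution with entries in $\Gamma$. Let $\Lambda$ be the subgroup of $\ZZ^{\cB_n}$ generated by the columns of $M_n$, and let $M_nz_1,\dots,M_nz_k$ be a basis of it, with the $z_i$ integral. Since $\nu_n=M_np_{n+1}$, we can write $\nu_n=\sum_i\beta_iM_nz_i$ with real $\beta_i$. Let $\varphi\colon X\to\Lambda$ be equal to $N(x)$ on $B$ and to $0$ elsewhere. By~\eqref{eq:N}, $\varphi$ is a function of $\pi x$, and $S_j\varphi-j\nu_n$ is uniformly bounded. Apply Lemma~\ref{lem:eigenvalue} on $Z$ to the coordinates of $\varphi$ in the chosen basis. It gives $\beta_i\in\Gamma$, so $\sum_i\beta_iz_i$ is the required solution.

The kernel of $M_n$ has a basis of integral vectors and $\Gamma$ is dense. Hence the solutions with entries in $\Gamma$ are dense among the real solutions. Choose one so close to $p_{n+1}$ that it is positive and satisfies (I1) with strict inequalities.

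Finally, take a small $\alpha\in\Gamma$ with $\alpha>0$, and let $\alpha'\in(0,\alpha]$ be congruent to $\gamma_{n+1}$ modulo $\alpha\ZZ$. Add to $\cB_{n+1}$ two copies of one of its letters $a$, with the same image under $\tau_n$, which $\cS_{n+1}$ does not use. Give them the weights $\alpha$ and $\alpha'$, and subtract $\alpha+\alpha'$ from the weight of $a$. If $\alpha$ is small enough, the resulting vector $\nu_{n+1}$ has all the required properties.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
By Lemma~\ref{lem:completion}, $\dist(\tau_n(\cS_{n+1}),\cS_n)\le5\eta_n$. So the limits $\cT_m=\lim_n\tau_{m,n}(\cS_n)$ exist and form a hierarchy.

Fix $m$, and let $u$ be a finite word read by $\cT_m$ along an orbit. The bases of the $\cT_n$ decrease and their measures tend to $0$. So $u$ is almost surely a factor of $\tau_{m,n}(a)$ for some $n>m$ and $a\in\cB_n$. Peel off from $u$ the incomplete tiles of level $m+1$ at both ends, then those of level $m+2$, and so on. This writes $u$ as a concatenation of words $\tau_{m,j}(u_j)$ with $j\ge m$, at most two for each $j$, where $u_j$ is a factor of the image of a letter under $\tau_j$.

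The pieces with $j=m$ have bounded length. For $j>m$, Lemma~\ref{lem:completion}(2) gives
\[
\bigl\|\ab(\tau_{m,j}(u_j))-\ell(u_j)\nu_m\bigr\|_\infty\le\|e_j(u_j)\|\le2^{-j}F(\ell(u)).
\]
Summing, we get $\|\ab(u)-\ell(u)\nu_m\|_\infty\le O_m(1)+2F(\ell(u))$. An orbit segment of length $N$ consists of complete tiles and two bounded ends. Therefore $S_N\one_{\cT_m[b]}=N\nu_m(b)+O_m(F(N))$. Since $F(N)=o(N)$, we have $\mu(\cT_m[b])=\nu_m(b)$, and~\eqref{eq:hier} follows.

In Case (B), write $\gamma=\gamma_m=c\cdot\nu_m$ with $c$ integral. For $n>m$ and $a\in\cB_n$, the integer $c\cdot\ab(\tau_{m,n}(a))$ is within $\|c\|_1s_n$ of $\gamma\ell(a)$. As $s_n\to0$, it equals $\lfloor\gamma\ell(a)\rceil$ for large $n$. Then $\gamma=c\cdot M_{m,n}\nu_n$ is exactly~\eqref{eq:gamma}.
\end{proof}

\section{Coding a system along a hierarchy}\label{sec:coding}

The next result holds for every hierarchy. It says that the whole system can be written down in such a way that the counts of factors depend only on the hierarchy.

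\begin{theorem}\label{thm:coding}
Let $(\cB_n,\tau_n,\cT_n)$ be a hierarchy on $\bX$, with $h(\bX)<\log d$, and let $\cA=\{0,\dots,d-1\}$. There is a coding $\Phi\colon X\to\cA^\ZZ$ with the following properties.
\begin{enumerate}
\item For every word $w$, there are $n$ and integers $(c_a)_{a\in\cB_n}$ such that
\[
\sup_N\Bigl\|S_N\Bigl(\one_{[w]}\circ\Phi-\sum_ac_a\one_{\cT_n[a]}\Bigr)\Bigr\|_\infty<\infty .
\]
\item For infinitely many $n$ and every $H$, the set $\bigcup_{\ell(a)=H}\cT_n[a]$ is the preimage under $\Phi$ of a clopen set.
\end{enumerate}
\end{theorem}

\subsection{Symbols and variants}

We will choose levels $n_1<n_2<\cdots$. The tiles of $\cT_{n_k}$ are called \emph{$k$-tiles}, and $\lambda_k$ is their maximal length. The \emph{shape} of a $1$-tile is its length. The shape of a $(k+1)$-tile is the sequence of the shapes of its $k$-tiles. The shape of a $k$-tile is determined by its label in $\cB_{n_k}$. By right-properness, the last $k$-tiles of all the $(k+1)$-tiles have the same shape.

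We construct finite sets $\cC_k$ of \emph{symbols}, each symbol having a shape and the corresponding length. We also construct tilings $\cU_k$ by $\cC_k$, whose tiles are the $k$-tiles, labelled by symbols of their own shape. \emph{Each $\cU_k$ will be a generating partition of $\bX$.} Every symbol has three \emph{variants}, and we put $\widehat\cC_k=\cC_k\times\{0,1,*\}$. The variants $0$ and $1$ will carry information for the next level, and $*$ will mark the ends of its tiles. Finally, we construct length-preserving substitutions, injective on letters,
\[
\psi_0\colon\widehat\cC_1^{\,*}\to\cA^*\qquad\text{and}\qquad\psi_k\colon\widehat\cC_{k+1}^{\,*}\to\widehat\cC_k^{\,*}\quad(k\ge1).
\]

\subsection{The first level}

Choose $r\ge3$ with $(1-2/r)\log d>h(\bX)$, and $n_1$ with $L_{n_1}\ge r(r+4)$. Number the positions of a $1$-tile from $0$ to $H-1$. Write $0$ in the last $r$ positions. Write $1$ in position $H-r-1$ and in all the smaller multiples of $r$. Reserve the positions $1$ and $2$. The other positions are \emph{free}.

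The set $S$ of points in a free position has measure at least $1-2/r$. It belongs to the invariant $\sigma$-algebra $\cF$ generated by the base of $\cT_{n_1}$. Let $\beta\colon S\to\cA$ be given by Corollary~\ref{cor:krieger}. The symbol of a $1$-tile consists of its length and the values of $\beta$ in its free positions. This defines a generating tiling $\cU_1$.

The word $\psi_0(c,i)$ has the fixed letters above, the letters given by $c$ in the free positions, and $00$, $01$, or $10$ in the reserved positions according as $i=0$, $1$, or $*$. In a concatenation of such words, $0^r$ occurs exactly at the ends of the tiles.

\subsection{The inductive step}

Fix once and for all a sequence $E_1,E_2,\dots$ that is dense in the measure algebra of $X$. Given the generating tiling $\cU_k$, choose $\varepsilon_k>0$, with $\varepsilon_k\le\varepsilon_{k-1}/2$ if $k\ge2$, such that every tiling $\cU$ by $\cC_k$ satisfies the following.
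\begin{enumerate}
\item[\textbf{(E1)}] If $\dist(\cU,\cU_k)\le\varepsilon_k$, the conditional entropy of $\cU_k$ given $\cU$ is less than $(\log2)/(3\lambda_k)$.
\item[\textbf{(E2)}] If $\dist(\cU,\cU_k)\le4\varepsilon_k$, each of $E_1,\dots,E_k$ is within $1/k$ of a set in the invariant $\sigma$-algebra generated by $\cU$.
\end{enumerate}
Condition (E1) is possible by Fano's inequality. Condition (E2) is possible because each $E_i$ is approximated by a set depending on finitely many translates of $\cU_k$. We take $n_{k+1}$ large. In particular, we require
\begin{equation}\label{eq:sparse}
4\lambda_k/L_{n_{k+1}}\le\varepsilon_k .
\end{equation}

\emph{Equalizing the counts.} Let $p$ be the frequency vector of $\cU_k$, and fix a symbol $c_*$ having the shape of the last $k$-tiles. For a $(k+1)$-tile, let $u$ be the word read in it by $\cU_k$, without its last symbol. For each shape $t$, of length $\ell(t)$, choose among the words $u$ that occur with positive measure in tiles of shape $t$ a word $u_t$ minimizing $\|\ab(u)-\ell(t)p\|_1$.

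Any such word $u$ has the same sequence of shapes as $u_t$. So we can turn it into a word $u'$ with $\ab(u')=\ab(u_t)$ by replacing symbols with symbols of the same shape. The number of replacements needed is at most
\[
\|\ab(u)-\ab(u_t)\|_1\le2\|\ab(u)-\ell(t)p\|_1\le2(\Delta+1),
\]
where $\Delta$ is as in Lemma~\ref{lem:ergodic}, for the tiling $\cU_k$ and the base of $\cT_{n_{k+1}}$. Writing $u'c_*$ in every $(k+1)$-tile gives a tiling $\cU'_k$ by $\cC_k$. By Lemma~\ref{lem:ergodic}, for large $n_{k+1}$,
\[
\dist(\cU_k',\cU_k)\le3\lambda_k\int(\Delta+1)\,d\mu\le\varepsilon_k .
\]

\emph{Making room.} For each symbol, pair its first and second occurrences in $u'$, then its third and fourth, and so on. Order all the pairs by their first positions. Their number $m_t$ depends only on the shape $t$. For large $n_{k+1}$, it satisfies
\[
m_t\ge\tfrac12\bigl(\ell(t)/\lambda_k-1-\#\cC_k\bigr)\ge\ell(t)/(3\lambda_k)+2 .
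\]
A string of $m_t$ bits \emph{decorates} $u'c_*$ as follows. The $j$-th pair receives the variants $0,1$ if the $j$-th bit is $0$, and $1,0$ otherwise. Unpaired symbols receive $0$, and the final $c_*$ receives $*$. The decorated word determines $u'$ and the bits, but the number of occurrences in it of each letter of $\widehat\cC_k$ depends only on $t$.

\begin{example}
If $u'=abaaba$, the pairs of positions are $(1,3)$, $(2,5)$, and $(4,6)$. The bits $1,0,0$ give the decorated word $(a,1)(b,0)(a,0)(a,0)(b,1)(a,1)(c_*,*)$.
\end{example}

\emph{Restoring the lost information.} Let $\cF$ be the invariant $\sigma$-algebra generated by $\cU'_k$ and the base of $\cT_{n_{k+1}}$. Let $S\in\cF$ consist of the first $m_t-2$ points of each $(k+1)$-tile, where $t$ is the shape of the tile. Then $\mu(S)\ge1/(3\lambda_k)$. Since $\cU_k$ generates, (E1) gives $h(\bX\mid\cF)<\mu(S)\log2$. Let $\beta\colon S\to\{0,1\}$ be given by Corollary~\ref{cor:krieger}.

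The symbol of a $(k+1)$-tile consists of $u'$ and the $m_t-2$ values of $\beta$ in the tile. This defines $\cC_{k+1}$ and $\cU_{k+1}$. The tiling $\cU_{k+1}$ determines $\cF$ and $\beta$, so it generates. To define $\psi_k(c,i)$, append $00$, $01$, or $10$ to the bits of $c$ according as $i=0$, $1$, or $*$, and decorate $u'c_*$ with the resulting string. We record three properties.
\begin{enumerate}
\item[\textbf{(P1)}] The vector $\ab(\psi_k(c,i))$ depends only on the shape of $c$.
\item[\textbf{(P2)}] The word $\psi_k(c,i)$ ends with $(c_*,*)$, and no other letter in it has variant $*$.
\item[\textbf{(P3)}] The words $\psi_k(c,i)$ and $\psi_k(c,i')$ differ on at most four $k$-tiles.
\end{enumerate}

\subsection{The limit coding}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Let $\cV_k^k$ be the tiling $\cU_k$ with the variant $0$ on every tile. For $j<k$, put $\cV_j^k=\psi_j\circ\dots\circ\psi_{k-1}(\cV_k^k)$.

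After forgetting the variants, $\cV_k^k$ and $\cV_k^{k+1}$ become $\cU_k$ and $\cU'_k$. So their symbols agree outside a set of measure $\varepsilon_k$. By (P3) and~\eqref{eq:sparse}, their images under $\psi_{k-1}$ are at distance at most $\varepsilon_k+\varepsilon_{k-1}$. Hence
\[
\dist(\cV_j^k,\cV_j^{k+1})\le\varepsilon_k+\varepsilon_{k-1}\qquad(j<k).
\]
The limits $\cV_j=\lim_k\cV_j^k$ therefore exist, and $\cV_j=\psi_j(\cV_{j+1})$. After forgetting the variants, the distance from $\cV_j$ to $\cU_j$ is at most
\begin{equation}\label{eq:close}
\varepsilon_j+\sum_{k>j}(\varepsilon_k+\varepsilon_{k-1})\le4\varepsilon_j .
\end{equation}
Let $\Phi(x)$ be the sequence written by $\psi_0(\cV_1)$ along the orbit of $x$.

The occurrences of $0^r$ locate the $1$-tiles. Since $\psi_0$ is injective on letters, the tiling $\cV_1$ can be read in a bounded window of $\Phi(x)$. In the same way, by (P2), $\cV_{k+1}$ can be read in a bounded window of $\cV_k$. So every element of every $\cV_k$ is the preimage under $\Phi$ of a clopen set, which proves (2). By~\eqref{eq:close} and (E2), the $\sigma$-algebra generated by $\Phi$ contains all the sets $E_i$. Thus $\Phi$ is a coding.

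Let $w$ be a word, and choose $k$ with $L_{n_k}\ge|w|$. By (P2), the words over $\cA$ written in the $(k+1)$-tiles have a common suffix of length at least $|w|$. So the number of occurrences of $w$ that end in a $(k+1)$-tile depends only on its label in $\widehat\cC_{k+1}$. By (P1), the number of those that end in a $(k+2)$-tile depends only on its shape, hence only on its label $a\in\cB_{n_{k+2}}$. Call this number $c_a$. Then the sums in (1), with $n=n_{k+2}$, vanish up to bounded terms coming from the two ends of the orbit segment.
\end{proof}

\subsection{Proofs of the realization theorems}

\begin{proof}[Proof of Theorems~\ref{thm:module} and~\ref{thm:slow}]
Take the hierarchy of Theorem~\ref{thm:hierarchy}, in Case (B) for Theorem~\ref{thm:module}, and in Case (U) with $F(N)=\min(f(N),\sqrt N)$ for Theorem~\ref{thm:slow}. Let $\Phi$ be given by Theorem~\ref{thm:coding}. By its Item~(1),
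\[
\Phi_*\mu([w])=\sum_ac_a\,\mu(\cT_n[a]),
\]
and by~\eqref{eq:hier} the hypothesis of Lemma~\ref{lem:word} holds. We obtain a uniformly recurrent model $\bx$ over $d$ letters with $D_\bx(w,n)=O_w(F(n))$. This proves Theorem~\ref{thm:slow}.

In Case (B), $\bx$ is factor-balanced, and the displayed formula shows that its frequency module is contained in $\Gamma$. Conversely, by~\eqref{eq:gamma}, each $\gamma\in\Gamma$ is an integer combination of the measures of the sets in Theorem~\ref{thm:coding}(2). These measures lie in the frequency module. The statement on continuous eigenvalues follows from Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The conditions are necessary by Proposition~\ref{prop:necessary}. They are sufficient by Theorem~\ref{thm:module} with $\Gamma=E(\bX)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
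For (1), apply Theorem~\ref{thm:module} to the translation on the dual of $\Gamma'/\ZZ$. For (2), apply it to the product of $\mathbf W$ with the translation on the dual of $\Gamma/\ZZ$. This product is ergodic, with eigenvalue group $\Gamma$ and entropy $h(\mathbf W)$. For (3), use (1) if $h=0$, and otherwise (2) with a Bernoulli shift of entropy $h$. The subshift of a factor-balanced word is uniquely ergodic, so its topological entropy is $h$ by the variational principle.
\end{proof}

\section{Factor-balancedness and the size of the constants}\label{sec:constants}

We use a generalized Morse system~\cite{Kea68} in which the correlation at a short distance keeps the same sign for a very long time.

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Put $q_0=1$, $n_k=q_k+k$, and $q_{k+1}=r_kq_k$, where $r_k$ is a power of $2$ with
\[
r_k\ge80\,(k+1)^{n_k}\bigl(g(n_k)+n_k\bigr).
\]
Write the $2$-adic integers as $z=\sum_kz_kq_k$ with $0\le z_k<r_k$. Let $\epsilon_k(j)=1$ for $j<r_k/2$, and $\epsilon_k(j)=(-1)^j$ otherwise. If $z$ and $z'$ differ in finitely many digits, put $c(z,z')=\prod_k\epsilon_k(z_k)\epsilon_k(z'_k)$. On $\ZZ_2\times\{\pm1\}$ with its Haar measure, define
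\[
T(z,s)=\bigl(z+1,\ s\,c(z,z+1)\bigr),\qquad\varphi(z,s)=s,\qquad\varphi_k=\varphi\cdot\varphi\circ T^{q_k}.
\]
Then $\varphi_k=c(z,z+q_k)$. This equals $1$ if $z_k<r_k/2$, and $-1$ if $r_k/2\le z_k<r_k-1$. Hence $|\int\varphi_k|\le2/r_k\le1/20$.

We check that $T$ is ergodic. Otherwise there is a nonzero invariant function of the form $s\,u(z)$, and $|u|$ is constant. Then $\varphi_k=u(z+q_k)/u(z)$ tends to $1$ in $L^1$, because $q_k\to0$ in $\ZZ_2$. This contradicts the bound on $\int\varphi_k$. As a two-point extension of the dyadic odometer, $T$ has zero entropy and infinitely many eigenvalues.

Let $N_k=q_{k+1}/4$. On the set where $z\bmod q_{k+1}$ lies in $[0,N_k)$, which has measure $1/4$, we have $S_{N_k}\varphi_k=N_k$. Thus
\begin{equation}\label{eq:lower}
\|S_{N_k}\varphi_k\|_1\ge N_k/4 .
\end{equation}

Suppose that $\bx$ is a model over $d$ letters with $D_\bx(w)\le g(|w|)$ for all but finitely many factors $w$, and identify our system with the shift. Choose a function $\varphi'$ with values $\pm1$, depending on the coordinates in some interval $[-m,m]$, with $\|\varphi-\varphi'\|_1\le1/40$. Put $\varphi'_k=\varphi'\cdot\varphi'\circ T^{q_k}$. Then $\|\varphi_k-\varphi'_k\|_1\le1/20$, and so $|\int\varphi'_k|\le1/10$.

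For large $k$, the function $\varphi'_k$ depends on $n_k$ consecutive coordinates. It is then a signed sum of at most $d^{n_k}\le(k+1)^{n_k}$ indicators of translated cylinders of length $n_k$. The centered Birkhoff sums of each of them are bounded by $g(n_k)+n_k$. By the choice of $r_k$, it follows that
\[
\Bigl\|S_{N_k}\varphi'_k-N_k\int\varphi'_k\Bigr\|_\infty\le N_k/20 .
\]
Therefore $\|S_{N_k}\varphi_k\|_1\le N_k(1/20+1/20+1/10)=N_k/5$, which contradicts~\eqref{eq:lower}.

For the last statement, take $g(n)=n$. The system has no uniformly factor-balanced model, but it has a factor-balanced one by Theorem~\ref{thm:iff}.
\end{proof}

\begin{thebibliography}{ABMST25}

\bibitem[Ada03]{Ada03}
B.~Adamczewski, Balances for fixed points of primitive substitutions, \emph{Theoret. Comput. Sci.} 307 (2003), 47--75.

\bibitem[ABMST25]{ABMST25}
P.~Arnoux, V.~Berth\'e, M.~Minervino, W.~Steiner, and J.~M. Thuswaldner, Nonstationary Markov partitions and multidimensional continued fraction algorithms, preprint, 2025.

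\bibitem[BBJS12]{BBJS12}
M.~Barge, H.~Bruin, L.~Jones, and L.~Sadun, Homological Pisot substitutions and exact regularity, \emph{Israel J. Math.} 188 (2012), 281--300.

\bibitem[BC19]{BC19}
V.~Berth\'e and P.~Cecchi Bernales, Balancedness and coboundaries in symbolic systems, \emph{Theoret. Comput. Sci.} 777 (2019), 93--110.

\bibitem[Bow26]{Bow26}
H.~Bowley, Uniform factor-balancedness in Arnoux--Rauzy words, arXiv:2609.33919, 2026.

\bibitem[BH94]{BH94}
M.~Boyle and D.~Handelman, Entropy versus orbit equivalence for minimal homeomorphisms, \emph{Pacific J. Math.} 164 (1994), 1--13.

\bibitem[DP02]{DP02}
A.~I. Danilenko and K.~K. Park, Generators and Bernoullian factors for amenable actions and cocycles on their orbits, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1715--1745.

\bibitem[DGS76]{DGS76}
M.~Denker, C.~Grillenberger, and K.~Sigmund, \emph{Ergodic Theory on Compact Spaces}, Lecture Notes in Math. 527, Springer, 1976.

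\bibitem[DL98]{DL98}
T.~Downarowicz and Y.~Lacroix, Almost 1-1 extensions of Furstenberg--Weiss type and applications to Toeplitz flows, \emph{Studia Math.} 130 (1998), 149--170.

\bibitem[EPS26]{EPS26}
B.~Espinoza, P.~Popoli, and M.~Stipulanti, Factor-balancedness, linear recurrence, and factor complexity, arXiv:2602.03746, 2026.

\bibitem[FV02]{FV02}
I.~Fagnot and L.~Vuillon, Generalized balances in Sturmian words, \emph{Discrete Appl. Math.} 121 (2002), 83--101.

\bibitem[FKS73]{FKS73}
H.~Furstenberg, H.~Keynes, and L.~Shapiro, Prime flows in topological dynamics, \emph{Israel J. Math.} 14 (1973), 26--38.

\bibitem[GHH18]{GHH18}
T.~Giordano, D.~Handelman, and M.~Hosseini, Orbit equivalence of Cantor minimal systems and their continuous spectra, \emph{Math. Z.} 289 (2018), 1199--1218.

\bibitem[GH55]{GH55}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. 36, 1955.

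\bibitem[GS80]{GS80}
V.~S. Grinberg and S.~V. Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

\bibitem[Hal76]{Hal76}
G.~Hal\'asz, Remarks on the remainder in Birkhoff's ergodic theorem, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976), 389--395.

\bibitem[Jew70]{Jew70}
R.~I. Jewett, The prevalence of uniquely ergodic systems, \emph{J. Math. Mech.} 19 (1970), 717--729.

\bibitem[Kea68]{Kea68}
M.~Keane, Generalized Morse sequences, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 10 (1968), 335--353.

\bibitem[KW02]{KW02}
Y.~Kifer and B.~Weiss, Generating partitions for random transformations, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1813--1830.

\bibitem[Kri70]{Kri70}
W.~Krieger, On entropy and generators of measure-preserving transformations, \emph{Trans. Amer. Math. Soc.} 149 (1970), 453--464.

\bibitem[Kri72]{Kri72}
W.~Krieger, On unique ergodicity, in \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, 1972, 327--346.

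\bibitem[Kwa84]{Kwa84}
S.~Kwapie\'n, Linear functionals invariant under measure preserving transformations, \emph{Math. Nachr.} 119 (1984), 175--179.

\bibitem[MH40]{MH40}
M.~Morse and G.~A. Hedlund, Symbolic dynamics II. Sturmian trajectories, \emph{Amer. J. Math.} 62 (1940), 1--42.

\bibitem[Orm97]{Orm97}
N.~S. Ormes, Strong orbit realization for minimal homeomorphisms, \emph{J. Anal. Math.} 71 (1997), 103--133.

\bibitem[PS24]{PS24}
L.~Poirier and W.~Steiner, Factor-balanced $S$-adic languages, \emph{Theoret. Comput. Sci.} 998 (2024), 114535.

\bibitem[Rau82]{Rau82}
G.~Rauzy, Nombres alg\'ebriques et substitutions, \emph{Bull. Soc. Math. France} 110 (1982), 147--178.

\bibitem[Sew19]{Sew19}
B.~Seward, Krieger's finite generator theorem for actions of countable groups I, \emph{Invent. Math.} 215 (2019), 265--310.

\bibitem[Sug07]{Sug07}
F.~Sugisaki, On the subshift within a strong orbit equivalence class for minimal homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 971--990.

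\bibitem[Wal82]{Wal82}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Grad. Texts in Math. 79, Springer, 1982.

\end{thebibliography}

\end{document}
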